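\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qn}[thm]{Question}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\df}{\operatorname{def}}

\begin{document}
\title{Minor-closed graph classes have path-like extremal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $ex_\F(n)$ be the largest number of edges of an $n$-vertex graph in a proper minor-closed class $\F$. We prove that for every $n$ this maximum is attained by a graph of bounded pathwidth. For large $n$ the graph consists of one piece repeated in a row between two end pieces. If the excluded minors of $\F$ have at most $h$ vertices, then the sizes of the pieces and the denominator of the limiting density are at most $2^{2^{h^{O(1)}}}$. We also show that doubly exponential growth is unavoidable.

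It follows that $ex_\F$ is computable from the excluded minors, and that the set of limiting densities is decidable. This strengthens theorems of Kapadia and Norin and answers three of their questions. The upper bounds also hold when cliques are counted in place of edges.
\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or parallel edges. A class $\F$ of graphs is \emph{minor-closed} if it contains all minors of its members, and \emph{proper} if it omits some graph. Its \emph{excluded minors} are the minor-minimal graphs outside it. There are finitely many of them, by the graph minor theorem~\cite{GM20}. We always assume that $\F$ contains arbitrarily large graphs. Its \emph{extremal function} and \emph{limiting density} are
$$ex_\F(n)=\max\{|E(G)|: G\in\F,\ |V(G)|=n\},\qquad d(\F)=\limsup_{n\to\infty}\frac{ex_\F(n)}{n}.$$

Mader~\cite{Mader} showed that $d(\F)$ is finite for proper minor-closed $\F$, and Thomason~\cite{Thomason} found its asymptotic value when a large clique is excluded. The set $\D$ of all such densities was studied by Eppstein~\cite{Epp} and by McDiarmid and Przykucki~\cite{MP}.

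Kapadia and Norin~\cite{KN} proved that $d(\F)$ is rational, that $ex_\F(n)-d(\F)n$ is eventually periodic, and that some subclass of bounded pathwidth has limiting density $d(\F)$. Their proof uses well-quasi-ordering and gives no bounds. They asked whether bounded pathwidth suffices for the exact extremal function, whether $d(\F)$ is computable from the excluded minors, and whether membership in $\D$ is decidable~\cite[Questions 7.1 and 7.2]{KN}. Kapadia~\cite{Kap} had settled the first question for classes of bounded treewidth. Recently Kominatos, Mahmoud and Thilikos~\cite{KMT} gave an algorithm that either computes $d(\F)$ or reports that it is at least $3/2$.

\medskip
We answer all three questions, beginning with the first.

\begin{thm}\label{t:pw}
Every proper minor-closed class $\F$ has a minor-closed subclass $\F'$ of bounded pathwidth such that $ex_{\F'}(n)=ex_\F(n)$ for all $n$.
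\end{thm}

This follows from the next theorem, which also makes the results of~\cite{KN} quantitative.

\begin{thm}\label{t:bounds}
There is an absolute constant $c$ such that the following holds for $h\ge5$ and $N=2^{2^{h^c}}$. Let $\F$ be a proper minor-closed class whose excluded minors have at most $h$ vertices. Then
\begin{description}
\item[(i)] for every $n$, the value $ex_\F(n)$ is attained by a graph of pathwidth at most $N$;
\item[(ii)] $d(\F)$ is a fraction with denominator at most $N$, and $|ex_\F(n)-d(\F)n|\le N$ for all $n$;
\item[(iii)] $ex_\F(n+N!)=ex_\F(n)+d(\F)\,N!$ for all $n>N$.
\end{description}
\end{thm}

The other two questions are answered as a consequence.

\begin{thm}\label{t:alg}
There are algorithms for the following tasks.
\begin{description}
\item[(i)] Given the excluded minors of $\F$, compute $d(\F)$ and a finite description of $ex_\F$.
\item[(ii)] Given a rational $\delta\ge0$, compute $\max(\D\cap[0,\delta])$, and hence decide whether $\delta\in\D$.
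\end{description}
\end{thm}

Our last theorem shows that the bound on the denominator is optimal up to the value of $c$.

\begin{thm}\label{t:lower}
For all large $h$ there is a proper minor-closed class $\F$, with excluded minors on at most $h$ vertices, such that the denominator of $d(\F)$ is at least $2^{2^{\Omega(h)}}$.
\end{thm}

We prove Theorems~\ref{t:pw}, \ref{t:bounds} and~\ref{t:alg}(i) in a more general form, in which the number of edges is replaced by the number of cliques whose size lies in a given set $I\subseteq\{2,3,\dots\}$. See~\cite{FW,Wood} for earlier work on counting cliques in minor-closed classes.

The upper bounds use three main tools:
\begin{itemize}
\item the two paths theorem~\cite{Sey,Tho,GM9};
\item a tree decomposition of Geelen and Joeris~\cite{GJ};
\item the linear grid theorem for graphs with an excluded minor, with the explicit constant of Kawarabayashi and Kobayashi~\cite{KK}.
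\end{itemize}
The graph minor theorem is needed only to know that $h$ is finite, and in Theorem~\ref{t:alg}(ii).

Section~\ref{s:pump} states a refinement of Theorem~\ref{t:bounds} and the structural result behind it. Section~\ref{s:derive} deduces the refinement and Theorem~\ref{t:alg}. The structural result is proved in Sections~\ref{s:struct} and~\ref{s:grid}. Section~\ref{s:lower} proves Theorem~\ref{t:lower}, and Section~\ref{s:remarks} lists what remains open.

\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$ and $|G|=|V(G)|$. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A \emph{separation} is a pair $(A,B)$ with $A\cup B=V(G)$ such that $A-B$ and $B-A$ are anticomplete. Its \emph{order} is $|A\cap B|$. A \emph{model} of $H$ in $G$ assigns disjoint connected \emph{branch sets} to the vertices of $H$, so that adjacent vertices receive sets joined by an edge. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

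\section{Pumps and the statement of the main structural result}\label{s:pump}

We look for a piece of an extremal graph that can be repeated in place without leaving $\F$. Such a piece exists whenever there are many nested separations of small order. An extremal graph may have no such separations, and our main step is to create them. Kapadia and Norin~\cite{KN} contract ``diamonds'' in a flat wall without decreasing $|E(G)|-d(\F)|G|$. We steer a sequence of such contractions so that part of the wall collapses to a double fan. Doing this in many independent places lets us control the number of vertices as well.

Until the end of Section~\ref{s:grid}, fix $\F$ and $h$ as in Theorem~\ref{t:bounds}, and fix $I$. Note that $K_h\notin\F$. Let $\mu(G)$ count the cliques of $G$ with size in $I$. Let $ex(n)$ be the maximum of $\mu$ over $n$-vertex graphs in $\F$, and let $\Delta=\limsup ex(n)/n$. Put
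$$\theta=c_0h^4,\qquad K=2^{(h+\theta)^2},$$
where $c_0$ is a sufficiently large absolute integer constant. A number depending only on $h$ is \emph{exponential} if it is at most $2^{h^{O(1)}}$, and \emph{doubly exponential} if its logarithm is exponential.

\subsection*{Patches}
We use the language of patches from~\cite{KN}, which originates with Norin and Thomas. A \emph{patch of order $q$} is a graph $H$ with two injections $a_H,b_H:[q]\to V(H)$. Their images, which may overlap, are the \emph{left} and \emph{right boundary}, and together they form the \emph{boundary}. We treat patches as graphs when convenient, and graphs as patches of order $0$.

For patches of the same order, $H_1\times H_2$ is obtained from their disjoint union by identifying $b_{H_1}(i)$ with $a_{H_2}(i)$ for each $i$. Its injections are $a_{H_1}$ and $b_{H_2}$. Let $v(H)=|H|-q$, so that $|H_1\times H_2|=|H_1|+v(H_2)$.

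A patch $H$ is \emph{linked} if it has disjoint paths joining $a_H(i)$ to $b_H(i)$ for all $i\in[q]$. It is \emph{tame} if $H^k\in\F$ for all $k\ge1$. A patch $H'$ is a \emph{minor} of $H$ if it has a model in $H$ in which the branch sets of $a_{H'}(i)$ and $b_{H'}(i)$ contain $a_H(i)$ and $b_H(i)$ respectively. Replacing a factor by a minor replaces the product by a minor. In particular, minors of tame patches are tame.

For a real $\delta$, a graph $G$, and a patch $H$ with left boundary $B$, define
$$\phi_\delta(G)=\mu(G)-\delta|G|,\qquad \psi_\delta(H)=\phi_\delta(H)-\phi_\delta(H[B]).$$
A clique of $H_2$ that is not inside its left boundary is not a clique of $H_1$. Hence
\begin{equation}\label{e:add}
\phi_\delta(H_1\times H_2)\ge\phi_\delta(H_1)+\psi_\delta(H_2),
\end{equation}
with equality if both factors are induced subgraphs of the product.

In a product $L\times H^k\times R$, the left boundary of $L$ and the right boundary of $R$ play no role. We take them equal to the other boundary of the same patch.

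\begin{thm}\label{t:main}
There is a doubly exponential $N$ such that $\Delta$ is a fraction with denominator at most $N$, the function $f(n)=ex(n)-\Delta n$ satisfies $|f|\le N$, and the following holds. For every $n>N$ there are patches $L,H,R$ of order at most $\theta$, with at most $N$ vertices in total, such that
$$G_k=L\times H^k\times R\in\F\quad\text{and}\quad\phi_\Delta(G_k)\ge f(n)\qquad\text{for all }k\ge0,$$
and some $G_k$ has exactly $n$ vertices.
\end{thm}

The graph $G_k$ with $n$ vertices is extremal and has pathwidth less than $N$. If $n,n'>N$ are congruent modulo $N!$, then some $G_k$ has $n'$ vertices, so $f(n')\ge f(n)$. By symmetry $f(n')=f(n)$. Thus Theorem~\ref{t:main} implies Theorems~\ref{t:pw} and~\ref{t:bounds}.

The next lemma replaces well-quasi-ordering. It uses the folios of Robertson and Seymour~\cite{GM13}.

\begin{lem}\label{l:folio}
Let $L\times H_1\times\dots\times H_l\times R\in\F$, where the patches have order $q\le\theta$ and each $H_i$ is linked. For all but at most $K$ indices $i$, replacing $H_i$ by $H_i^k$ gives a graph in $\F$ for every $k\ge0$. In particular, these $H_i$ are tame.
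\end{lem}

\begin{proof}
The \emph{folio} of a patch $P$ is the set of graphs with vertex set $[j]$, for $q\le j\le q+h$, that have a model in $P$ with $b_P(i)$ in the branch set of $i$ for all $i\in[q]$. It has at most $K$ elements.

We claim that if $P$ and $P'$ have the same folio and $P\times Q\notin\F$, then $P'\times Q\notin\F$. Take a model of an excluded minor in $P\times Q$, and intersect its branch sets with $P$. Each component of such an intersection is a whole branch set or meets the right boundary of $P$. Split the latter components into connected parts with one boundary vertex each, and add the unused right boundary vertices as singletons. Contracting these at most $q+h$ sets gives a member of the folio whose union with $Q$ still contains the excluded minor. This proves the claim.

Let $P_i=L\times H_1\times\dots\times H_i$. As $H_i$ is linked, the folio of $P_i$ contains that of $P_{i-1}$. So the two are equal for all but at most $K$ indices. For such an index, $P_{i-1}\times Q\in\F$ implies $P_{i-1}\times H_i\times Q\in\F$ for every $Q$. The case $k=0$ holds because $H_i$ is linked, and induction on $k$ gives the rest.
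\end{proof}

\subsection*{Local minors and pumps}
Let $X\subseteq V(G)$. An \emph{$X$-minor} of $G$ is obtained by contracting edges with both ends in $X$, deleting vertices of $X$, and deleting edges with an end in $X$. We continue to write $X$ for what remains of this set. If $X_1,\dots,X_m$ are pairwise anticomplete, then we may take an $X_j$-minor for all $j$ at once. The resulting changes in $|G|$ and in $\phi_\delta(G)$ add up, since no clique meets two of the sets.

A \emph{pump at $X$} is an expression $G=L\times H\times R$ whose factors have order at most $\theta$ and are induced subgraphs of $G$, such that
\begin{description}
\item[(P1)] $v(H)>0$, $|H|<|G|$, and $L\times H^k\times R\in\F$ for all $k\ge0$;
\item[(P2)] $L\times R$ is an $X$-minor of $G$;
\item[(P3)] $V(L)\cup V(H)\subseteq N[X]$.
\end{description}
The patch $H$ is then tame, and \eqref{e:add} gives
\begin{equation}\label{e:remove}
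\phi_\delta(L\times R)\ge\phi_\delta(G)-\psi_\delta(H).
\end{equation}
Call $\delta$ \emph{admissible} for $G$ if $\psi_\delta(H)\le0$ for every tame patch $H$ of order at most $\theta$ with $|H|<|G|$. Such a $\delta$ is also admissible for all minors of $G$. The following is our main structural result.

\begin{thm}\label{t:struct}
There is a doubly exponential $N_0$ with the following property. Let $m\ge1$, let $G\in\F$ have at least $N_0m^6$ vertices, let $\delta$ be admissible for $G$, and let $S\subseteq V(G)$ with $|S|\le2\theta$. Then there are pairwise anticomplete non-empty sets $X_1,\dots,X_m\subseteq V(G)-S$ such that, for each $j$, some $X_j$-minor $G_j$ of $G$ has a pump at $X_j$ and satisfies $\phi_\delta(G_j)\ge\phi_\delta(G)$.
\end{thm}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:alg}}\label{s:derive}

We assume Theorem~\ref{t:struct} in this section. Recall that among any $p$ integers, some non-empty subcollection has sum divisible by $p$. For $p\ge1$ let $N_p=N_0(p+\theta+1)^6$.

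\begin{lem}\label{l:reduce}
Let $P\in\F$ be a patch of order at most $\theta$, let $\delta$ be admissible for $P$, and let $p\ge1$. Then $P$ has a minor $P'$, inducing the same graph on the boundary, with
$$|P'|\le N_p,\qquad |P'|\equiv|P|\pmod p,\qquad \phi_\delta(P')\ge\phi_\delta(P).$$
In particular $\psi_\delta(P')\ge\psi_\delta(P)$. If $v(P)>0$, we may take $v(P')>0$.
\end{lem}

\begin{proof}
Suppose $|P|>N_p$. Apply Theorem~\ref{t:struct} with $m=p+\theta+1$ and with $S$ the boundary of $P$. By (P1), (P2) and \eqref{e:remove}, for each $j$ there is an $X_j$-minor with $k_j>0$ fewer vertices and no smaller $\phi_\delta$. Take these minors at once for a non-empty set of indices $j\le p$ with $\sum k_j\equiv0\pmod p$. The last $\theta+1$ sets are untouched, so the new patch has more than $\theta$ vertices. Repeat until at most $N_p$ vertices remain.
\end{proof}

Put $C=N_1^{h+1}$.

\begin{lem}\label{l:rational}
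The number $\Delta$ is a fraction with denominator at most $N_1$ and is admissible for every graph. Moreover, $|ex(n)-\Delta n|\le C$ for all $n$.
\end{lem}

\begin{proof}
Let $\delta$ be least such that $\psi_\delta(H)\le0$ for all tame patches $H$ of order at most $\theta$ with $|H|\le N_1$. There are finitely many such patches, and the graph $K_1$ is one of them. So $\psi_\delta(H_0)=0$ for one of them with $v(H_0)>0$. Hence $\delta v(H_0)$ is an integer and $0\le\delta\le N_1^h$.

Suppose that some tame patch of order at most $\theta$ has $\psi_\delta>0$, and take a smallest one. Then $\delta$ is admissible for it, and Lemma~\ref{l:reduce} with $p=1$ contradicts the choice of $\delta$. So $\delta$ is admissible for every graph. Applying Lemma~\ref{l:reduce} to patches of order $0$ now gives $\phi_\delta(G)\le N_1^h$ for all $G\in\F$.

Conversely, $H_0^k$ together with fewer than $v(H_0)$ isolated vertices is a subgraph of $H_0^{k+1}$, so it lies in $\F$. By \eqref{e:add} it has $\phi_\delta\ge-\delta|H_0|\ge-C$. This covers all $n\ge|H_0|$, and edgeless graphs cover the smaller $n$. Thus $|ex(n)-\delta n|\le C$, and $\delta=\Delta$.
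\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $\phi=\phi_\Delta$ and $\psi=\psi_\Delta$. Let $m=2CN_1+N_1^2$ and $N=3N_0m^6$. The first assertions follow from Lemma~\ref{l:rational}. Let $G\in\F$ have $n>N$ vertices and $\phi(G)=f(n)$. Apply Theorem~\ref{t:struct} with $S=\emptyset$, and let $G_j=L_j\times H_j\times R_j$ be the pumps.

Each $H_j$ is tame, so $\psi(H_j)\le0$. If $\psi(H_j)<0$, then $\psi(H_j)\le-1/N_1$, and by \eqref{e:remove} the $X_j$-minor $L_j\times R_j$ increases $\phi$ by at least $1/N_1$. These increases add up. As $\phi(G)\ge-C$ and $\phi\le C$ on $\F$, there are at most $2CN_1$ such indices.

So $\psi(H_j)=0$ for at least $N_1^2$ indices. For each of them, Lemma~\ref{l:reduce} gives a minor $H_j'$ of $H_j$ with $|H_j'|\le N_1$, $v(H_j')>0$ and $\psi(H_j')\ge0$. Some $p\le N_1$ equals $v(H_j')$ for at least $p$ indices. Among these, choose a non-empty set $J$ with $\sum_{j\in J}(n-|G_j|)\equiv0\pmod p$. Take the minors $G_j$ for all $j\in J$ at once. The result $G'$ satisfies $|G'|\equiv n\pmod p$ and $\phi(G')\ge f(n)$.

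Fix $j\in J$. By (P3), each other set $X_i$ lies in $R_j$ and avoids its boundary. So $G'=L'\times R'$, where $L'=L_j\times H_j$, the patch $R'$ is a minor of $R_j$, and both factors are induced subgraphs. Apply Lemma~\ref{l:reduce} with modulus $p$ to $L'$ and $R'$ to obtain $L$ and $R$, and let $H=H_j'$. These patches have at most $3N_p\le N$ vertices in total.

The graph $L\times H^k\times R$ is a minor of $L_j\times H_j^{k+1}\times R_j$, so it lies in $\F$. By \eqref{e:add},
$$\phi(L\times H^k\times R)\ge\phi(L)+\psi(R)\ge\phi(L')+\psi(R')=\phi(G')\ge f(n).$$
Finally, $|L\times R|$ is at most $n$ and congruent to $n$ modulo $p=v(H)$. So some $k$ gives exactly $n$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alg}]
For (i), compute $ex(n)$ for $n\le N+N!+1$ by exhaustive search. By Theorem~\ref{t:bounds}(iii), these values determine $\Delta$ and all other values.

For (ii), call $|E(G)|/|G|$ the \emph{density} of $G$, and call $G$ \emph{density-minimal} if all its proper non-null minors have smaller density. Eppstein~\cite[Theorems 19 and 20]{Epp} proved that $\D$ is well-ordered and is the closure of the set of densities of density-minimal graphs. So each $x\in\D$ is a supremum of such densities that are at most $x$.

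Let $\F_\delta$ be the class of graphs with no minor of density greater than $\delta$. It contains all disjoint unions of copies of any density-minimal graph of density at most $\delta$. Hence $d(\F_\delta)=\max(\D\cap[0,\delta])$.

To compute this number, let $\F^j$ be the class excluding the graphs that have at most $j$ vertices and density greater than $\delta$. Go through the integers $j>2\delta+1$ in turn, and use (i) to test whether $ex_{\F^j}(n)\le\delta n$ for all $n$. The test succeeds exactly when $\F^j=\F_\delta$. By the graph minor theorem this happens for some $j$, and we then output $d(\F^j)$.
\end{proof}

\section{Proof of Theorem~\ref{t:struct}}\label{s:struct}

A \emph{$(k,\ell)$-tower} in $G$ is a sequence of vertex sets $U_1\subsetneq\dots\subsetneq U_\ell$ with $|N(U_i)|\le k$ for all $i$. Put $l=K+2\theta+1$ and $\lambda=(l+1)^{\theta+1}$. Both are exponential. The first half of the next proof is a standard way to make a path decomposition linked; compare~\cite{DN}.

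\begin{lem}\label{l:tower}
If $G\in\F$ has a $(\theta,\lambda)$-tower inside $X\subseteq V(G)$, then $G$ has a pump at $X$.
\end{lem}

\begin{proof}
Write $(A,B)\le(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. The separations $(N[U_i],V(G)-U_i)$ are strictly increasing and have order at most $\theta$.

Suppose we have $(l+1)^{q+1}$ strictly increasing separations of order at most $q$. Cut them into groups of $l+1$ consecutive ones. Stop if for some group $(A_0,B_0),\dots,(A_l,B_l)$ the graph $G[B_0\cap A_l]$ has $q$ disjoint paths from $A_0\cap B_0$ to $A_l\cap B_l$. Otherwise Menger's theorem gives, for each group, a separation of order less than $q$ between its first and last member. Repeat with these separations and with $q-1$. We stop at the latest when $q=0$.

Each of the $q$ paths meets each $A_i\cap B_i$ exactly once. Labeling these sets by the paths gives
$$G=G[A_0]\times H_1\times\dots\times H_l\times G[B_l],\qquad H_i=G[B_{i-1}\cap A_i].$$
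Each $H_i$ is linked, and $v(H_i)>0$ because the separations are distinct. Also $A_l\subseteq N[U_\lambda]$.

A vertex lies in at most two of the $H_i$ without belonging to both of their boundaries. So we can choose $i$ as in Lemma~\ref{l:folio} such that each vertex of $N(U_\lambda)$ in $H_i$ belongs to both boundaries, and hence forms a one-vertex path in $H_i$. Let $L=G[A_{i-1}]$, $H=H_i$ and $R=G[B_i]$. Then (P1) and (P3) hold. We obtain $L\times R$ by contracting the non-trivial paths in $H$ and deleting the surplus vertices and edges of $H$. An edge of $H$ with no end in $U_\lambda$ belongs to $L$ and is kept, so (P2) holds.
\end{proof}

Fix $\delta$. Until the end of Section~\ref{s:grid}, $G$ denotes a graph in $\F$ for which $\delta$ is admissible. A set $X\subseteq V(G)$ is a \emph{site} if some $X$-minor $G'$ of $G$ has a $(\theta,\lambda)$-tower inside $X$ and satisfies $\phi_\delta(G')\ge\phi_\delta(G)$. This property depends only on $X$ and $G[N[X]]$. By Lemma~\ref{l:tower}, it suffices to find $m$ pairwise anticomplete sites avoiding $S$. A long thin grid provides sites, by the following theorem, which is proved in Section~\ref{s:grid}.

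\begin{thm}\label{t:grid}
There is an exponential $g$ such that, for all $m\ge1$, if $G$ has a $10h\times gm$ grid minor then $G$ has $m$ pairwise anticomplete sites.
\end{thm}

A set $X\subseteq V(G)$ is \emph{$k$-connected} if any two subsets of $X$ of the same size $j\le k$ are joined by $j$ disjoint paths.

\begin{thm}[{\cite[Theorem 3.1]{GJ}}]\label{t:gj}
For each $k\ge1$, every graph has a tree decomposition in which all bags are $k$-connected sets and adjacent bags share fewer than $k$ vertices.
\end{thm}

We also use two standard facts about a graph $G$ of treewidth less than $w$. For each $X\subseteq V(G)$ there is a \emph{balanced} separation $(A,B)$ of order at most $w$, meaning that $|X-A|,|X-B|\le2|X|/3$. For each integer $a\ge1$, we can delete at most $aw$ vertices so that all components have at most $|G|/a$ vertices.

Without a bound, the next lemma is a consequence of the main theorem of~\cite{GJ}, up to the value of the constant $60$. The bound is what keeps our results doubly exponential.

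\begin{lem}\label{l:thin}
Let $w\ge60h^2$. If $G$ has treewidth less than $w$, no $(60h^2,w)$-tower and no $10h\times w$ grid minor, then $\log|G|\le w^{O(h^2\log w)}$.
\end{lem}

\begin{proof}
For every $Z$, the graph $G-Z$ has at most $w(|Z|+1)^h$ components. To see this, label a component by its neighborhood if that has fewer than $h$ vertices, and by an $h$-element subset of it otherwise. Then $w$ components with the same label would give a forbidden tower or a $K_{h,h}$ minor.

Let $b(k)$ be the maximum of $w$ and the size of a largest $k$-connected set. Balanced separations show that $b(k)\le3w$ for $k>w$.

\medskip\noindent\emph{Claim 1. Let $\ell\ge1$ and $|X|\ge b(k)^{13h\ell}$. Then there is a $(k,\ell+1)$-tower $U_0,\dots,U_\ell$ such that each of $U_0$, $U_i-U_{i-1}$ and $V(G)-U_\ell$ contains at least $w^{5h}$ vertices of $X$.}

Let $b=b(k)$, and root a decomposition from Theorem~\ref{t:gj}. Start at the root with $U=V(G)$. Delete the current bag from $U$, replace $U$ by the component with the most vertices of $X$, and move to the child whose subtree contains this component. Then $N(U)$ lies in the intersection of the two bags, so $|N(U)|\le k$. While $|U\cap X|\ge2b$, a step divides $|U\cap X|$ by at most $2w(b+1)^h\le b^{3h}$. The tree is finite, so $|U\cap X|$ eventually falls below $2b$.

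Select a subsequence, starting with $V(G)$, in which each step divides $|U\cap X|$ by a factor between $2$ and $b^{4h}$. Each of the next $\ell+1$ terms contains at least $b^{5h}$ vertices of $X$. In reverse order, they prove the claim.

\medskip\noindent\emph{Claim 2. There is $\ell=w^{O(h^2)}$ such that $b(k)<b(\lfloor1.1k\rfloor)^{13h\ell}$ whenever $60h^2\le k\le w$.}

Suppose not. Apply Claim 1 with $\lfloor1.1k\rfloor$ to a largest $k$-connected set $X$, and let $Z_i=N(U_i)$. Fix $k$ disjoint paths from $U_0$ to $V(G)-U_\ell$. Each of them meets every $Z_i$. Call a path \emph{clean at $i$} if it meets each of $Z_{i-1}$ and $Z_i$ exactly once. At least $0.8k$ paths are clean at $i$, so at most $0.6k$ vertices of $Z_{i-1}\cup Z_i$ are not on such paths.

The set $U_i-N[U_{i-1}]$ is a union of components of $G-(Z_{i-1}\cup Z_i)$. By the bound on the number of components, one of them, say $Q_i$, contains $k$ vertices of $X$. These can be linked to $X\cap U_0$, so $|N(Q_i)|\ge k$. Therefore $N(Q_i)$ meets at least $0.2k\ge11h^2$ paths that are clean at $i$. Keeping a fraction $w^{-11h^2}$ of the indices, we may assume that the same $11h^2$ paths have this property at every index.

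For such a path $P$, let $P^i$ be its subpath from $Z_{i-1}$ to $Z_i$. The subpaths $P^i$ occur along $P$ in order and share at most their ends. Moreover, $P^i$ meets $N(Q_i)$ and contains every vertex of $P$ in $Q_i$.

Cut the remaining indices into consecutive groups of $h$. Say that $P$ is \emph{stationary} in a group if all its subpaths there are the same single vertex. Fewer than $h$ paths are stationary in any group, as otherwise they form a $K_{h,h}$ minor with the sets $Q_i$. So in a fraction $2^{-11h^2}$ of the groups, the same $10h^2$ paths are not stationary. Keep only these paths, and one index from every second such group. The connected sets $B_i=Q_i\cup\bigcup_PV(P^i)$ are now pairwise disjoint.

Contract each $B_i$ onto its subpaths $P^i$. This gives a connected graph on the set of $10h^2$ paths. If $\ell=w^{O(h^2)}$ is large enough, then $w$ of these graphs have a common spanning tree $T$. So the Cartesian product of $T$ and a $w$-vertex path is a minor of $G$. The tree $T$ has $h$ leaves or a path on $10h$ vertices. This gives a $K_{h,h}$ minor or a $10h\times w$ grid minor, respectively, and the contradiction proves the claim.

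\medskip
Claim 1 with $X=V(G)$ gives $|G|<b(60h^2)^{13hw}$. After $O(\log w)$ applications of Claim 2 we reach some $k>w$, where $b(k)\le3w$. The lemma follows.
\end{proof}

\begin{thm}[\cite{KK}]\label{t:kk}
There is an exponential $\gamma$ such that every graph with no $K_h$ minor and treewidth at least $\gamma a$ has an $a\times a$ grid minor.
\end{thm}

For $a\ge40h$, an $a\times a$ grid has a $10h\times\Omega(a^2/h)$ grid minor that runs back and forth across it. So Theorems~\ref{t:grid} and~\ref{t:kk} give an exponential $w_0\ge2$ such that
\begin{equation}\label{e:sqrt}
\text{if $G$ has treewidth at least $w_0\sqrt m$, then it has $m$ pairwise anticomplete sites.}
\end{equation}
We use this to shrink the boundary of a set, as is done in bidimensionality theory~\cite{FLST}. Let $s_0=600w_0^2$.

\begin{lem}\label{l:site}
There is a doubly exponential $M$ such that if $s\ge s_0$, $|N(X)|\le s$ and $|X|\ge Ms^3$, then $X$ contains a site of $G$.
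\end{lem}

\begin{proof}
We use induction on $\lfloor s\rfloor$. Let $G'=G[N[X]]$. If $G'$ has more than $s$ disjoint sites, then one of them lies in $X$ and is a site of $G$. So assume that it does not. By \eqref{e:sqrt}, its treewidth is less than $w_0\sqrt{2s}$.

Suppose $s\ge2s_0$. Take a separation $(A,B)$ of $G'$ of order at most $2w_0\sqrt s\le s/12$ that is balanced for $N(X)$. Each of $X-A$ and $X-B$ has at most $3s/4$ neighbors. One of them has at least $0.45|X|\ge M(3s/4)^3$ vertices, and induction applies to it.

Now suppose $s<2s_0$, and let $w=(2s_0+1)(g+\lambda+\theta+1)$. By Theorem~\ref{t:grid}, $G'$ has no $10h\times w$ grid minor. As $w$ is exponential, Lemma~\ref{l:thin} gives a $(60h^2,w)$-tower in $G'$, for a suitable doubly exponential $M$. Some $\lambda+\theta+1$ consecutive sets of the tower have the same intersection with $N(X)$. Let $U$ be the first of them, and remove $N_{G'}[U]$ from each. The resulting sets lie in $X$ and have at most $120h^2\le\theta$ neighbors each. At least $\lambda$ of them are distinct, so $X$ is a site.
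\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:struct}]
If $G$ has treewidth at least $w_0\sqrt{m+2\theta}$, then \eqref{e:sqrt} gives $m$ pairwise anticomplete sites avoiding $S$. Otherwise there is a set $Z\supseteq S$ of $O(w_0\theta m^{3/2})$ vertices such that all components of $G-Z$ have at most $|G|/(4m)$ vertices. For a suitable doubly exponential $N_0$, we have $|Z|\le|G|/2$ and $|G|/(4m)\ge M(|Z|+s_0)^3$. Group components of $G-Z$ into $m$ disjoint sets of at least $|G|/(4m)$ vertices each. By Lemma~\ref{l:site}, each of these sets contains a site. In both cases Lemma~\ref{l:tower} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t:grid}}\label{s:grid}

Consider a graph with four distinct \emph{roots} $r_1,\dots,r_4$, with indices taken modulo four. A \emph{cross} is a pair of disjoint paths joining $r_1$ to $r_3$ and $r_2$ to $r_4$.

\begin{thm}[\cite{Sey,Tho,GM9}]\label{t:two}
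Suppose that a graph has no cross, and that every non-empty set of non-root vertices has at least four neighbors. Then the graph can be drawn in a disc with $r_1,\dots,r_4$ on the boundary in this order.
\end{thm}

Let $J$ be a rooted graph with no cross. Choose a minimal set $Z$, containing the roots, such that every component of $J-Z$ has at most three neighbors. Call these components \emph{flaps}. The \emph{torso} $T$ is obtained from $J[Z]$ by making the neighborhood of each flap a clique. The next lemma finds a diamond, in the spirit of~\cite[Section 5]{KN}, around any prescribed inner edge of $T$.

\begin{lem}\label{l:diamond}
The torso $T$ has no cross. Let $uv$ be an edge of $T$ between non-roots, and let $Y$ be the union of the flaps adjacent to both $u$ and $v$. Then there are distinct $x,y\in Z-\{u,v\}$ such that
\begin{description}
\item[(i)] $N_J(Y)\subseteq\{u,v,x,y\}$, and all common neighbors of $u$ and $v$ in $J$ lie in $Y\cup\{x,y\}$;
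\item[(ii)] $J-Y$ has four disjoint paths from $\{u,v,x,y\}$ to the roots, and those from $u$ and $v$ end in $r_i$ and $r_{i+2}$ for some $i$.
\end{description}
\end{lem}

\begin{proof}
Disjoint induced paths in $T$ together use at most one edge of any clique of size at most three. They can therefore be routed through distinct flaps to give disjoint paths in $J$. Hence $T$ has no cross.

If a non-empty set $X$ of non-roots had at most three neighbors in $T$, then $Z-X$ would contradict the minimality of $Z$. So Theorem~\ref{t:two} applies to $T$. Extend $T$ to a simple plane graph $T^+$ on $Z$ with outer cycle $r_1r_2r_3r_4$, in which all inner faces are triangles. No triangle of $T^+$ has vertices inside it, since they would be non-roots with at most three neighbors. So $u$ and $v$ have exactly two common neighbors $x,y$ in $T^+$, one on each face incident with $uv$. This gives (i).

By Menger's theorem, $T$ has four disjoint induced paths from $\{u,v,x,y\}$ to the roots. They use no edge between these four vertices, so they can be routed in $J-Y$. If the paths from $u$ and $v$ ended in consecutive roots, then adding the edges $ux,vy$ or the edges $uy,vx$ would give a cross in $T^+$. This is impossible in a disc, so (ii) holds.
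\end{proof}

Let $d=\lambda+1$. Let $\Gamma$ be the graph consisting of a path $z_0\dots z_d$, two vertices $z^+,z^-$ adjacent to every vertex of this path, and four vertices $c_1,c_2,c_3,c_4$ adjacent to $z_0,z^-,z_d,z^+$ respectively. Each vertex other than the $c_i$ is joined to $c_1,\dots,c_4$ by four paths that share only that vertex.

A \emph{tile} in $G$ consists of disjoint sets $D,A\subseteq V(G)$ with $|A|\le\theta-4$, a cycle $O$ in $G[D]$, and roots $r_1,\dots,r_4$ on $O$, subject to the following conditions. Here $D^\circ=D-V(O)$.
\begin{description}
\item[(T1)] $N(D^\circ)\subseteq V(O)\cup A$.
\item[(T2)] $G[D]$ has no cross.
\item[(T3)] $G[D]$ has a model of $\Gamma$ whose branch sets partition $D$. The branch sets of $c_1,\dots,c_4$ partition $V(O)$ and contain $r_1,\dots,r_4$ respectively.
\end{description}
For $i=1,2$, let $D^{(i)}$ be the patch on $G[D\cup A]$ with left boundary $(r_i,r_{i+1},r_{i+3},A)$ and right boundary $(r_{i+2},r_{i+1},r_{i+3},A)$, for a fixed ordering of $A$. Both patches are linked, by (T3). The tile is \emph{tame} if both patches are tame.

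\begin{lem}\label{l:collapse}
If a tile is tame, then $D^\circ$ is a site.
\end{lem}

\begin{proof}
We use induction on $|D|$. Define $Z$, the flaps and $T$ for $J=G[D]$. Every branch set meets $Z$. Indeed, a branch set inside a flap would be joined to the roots by four paths that are disjoint outside it, whereas a flap has only three neighbors. It follows that a branch set meeting a flap contains a neighbor of that flap.

Suppose first that some branch set $B\subseteq D^\circ$ contains two vertices of $Z$. As $B$ is connected, it contains two such vertices $u,v$ that are adjacent in $T$. Take $Y,x,y$ from Lemma~\ref{l:diamond}, and let $U=Y\cup\{u,v\}$. This set is connected. A flap in $Y$ has at most one neighbor on the cycle $O$ and contains no root, so it avoids $O$. Thus $U\subseteq D^\circ$. Let $G'$ be obtained from $G$ by contracting $U$ to one vertex.

We show that $\phi_\delta(G')\ge\phi_\delta(G)$. Let $H$ be the patch on $G[U\cup\{x,y\}\cup A]$ with boundaries $(u,x,y,A)$ and $(v,x,y,A)$. After interchanging $u$ with $v$ and $x$ with $y$ as necessary, Lemma~\ref{l:diamond}(ii) shows that $H$ is a minor of $D^{(1)}$ or $D^{(2)}$. So $H$ is tame. As $|H|<|G|$, we get $\psi_\delta(H)\le0$.

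The cliques counted by $\psi_\delta(H)$ are those of $H$ that meet $Y\cup\{v\}$. By (T1) and Lemma~\ref{l:diamond}(i), every other clique of $G$ avoids $Y$ and misses $u$ or $v$. It therefore becomes a clique of the same size in $G'$. Two of them with the same image would have the form $Q\cup\{u\}$ and $Q\cup\{v\}$. But then $Q$ consists of common neighbors of $u$ and $v$, so $Q\cup\{v\}$ is counted by $\psi_\delta(H)$. Hence the images are distinct, and
$$\phi_\delta(G')\ge\phi_\delta(G)-\psi_\delta(H)\ge\phi_\delta(G).$$

The contraction preserves (T1), (T2) and tameness. For (T3), move $Y$ into $B$ before contracting. If another branch set $B'$ meets a flap in $Y$, then it contains the only neighbor of that flap other than $u$ and $v$. So $B'-Y$ is connected and adjacent to $B\cup Y$. Every edge incident with that flap has both ends in $B\cup B'$, so no other adjacency is lost. Thus $G'$ has a smaller tame tile, and induction applies.

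We may now assume that each branch set in $D^\circ$ contains exactly one vertex of $Z$. Name it after the corresponding vertex of $\Gamma$. Intersecting the branch sets with $Z$ gives a model of $\Gamma$ in $T$. For $0<i<d$, we claim that the only neighbors of $z_i$ in $T$ are $z_{i-1},z_{i+1},z^+,z^-$. Up to symmetry, any other edge gives one of the following crosses in $T$.
\begin{itemize}
\item For an edge $z_iz_j$ with $j\ge i+2$, use $z_0\dots z_iz_j\dots z_d$ and $z^-z_{i+1}z^+$.
\item For an edge to the branch set of $c_1$, use $z_i\dots z_d$ and $z^-z_0z^+$.
\item For an edge to the branch set of $c_2$, use $z_0z^-z_d$ and $z_iz^+$.
\end{itemize}
For $i\in[\lambda]$, let $U_i$ consist of $z_1,\dots,z_i$ and all flaps adjacent to them. These flaps have no neighbor on $O$, so $U_i\subseteq D^\circ$. By (T1), $N_G(U_i)\subseteq\{z_0,z_{i+1},z^+,z^-\}\cup A$. Hence the sets $U_i$ form a $(\theta,\lambda)$-tower inside $D^\circ$.
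\end{proof}

It remains to find tame tiles. We use walls, with their rows, columns, corners and subwalls, as in~\cite{Chu}. The \emph{perimeter} of a wall is its outer cycle. Its roots $r_1,\dots,r_4$ are its top left, bottom left, bottom right and top right corners. The \emph{compass} of a wall with perimeter $O$ in a graph $J$ is the subgraph induced by $O$ and the component of $J-V(O)$ containing the rest of the wall. For a wall $W$, a \emph{$W$-path} has distinct ends in $W$ and has no other vertex and no edge in $W$.

\begin{lem}[{\cite[Theorem 2.9]{Chu}, \cite[Lemmas 5.3 and 5.4]{KN}}]\label{l:sub}
Let $W$ be a wall in a graph with no cross on the corners of $W$. Let $W'$ be a subwall disjoint from the perimeter of $W$. Then the compass of $W'$ meets $W$ only in $W'$ and has no cross on the corners of $W'$.
\end{lem}

Let $W$ be a wall in $G$ with $10h$ rows. Choose subwalls, called \emph{cores}, each occupying the middle $2h$ rows and $10\lambda$ consecutive columns. The \emph{zone} of a core is the subwall on the middle $6h$ rows that extends $10h$ columns beyond the core on each side. We require the zones to be at least $10h$ columns away from each other and from the sides of $W$.

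The next lemma is a flat wall theorem for long walls. The argument is that of Chuzhoy~\cite{Chu}, building on~\cite{KTW}, with cruder constants. We include it because we need explicit bounds in this form.

\begin{lem}\label{l:flat}
There is a set $A$ of $O(h^4)$ vertices such that the following holds after discarding $O(h^4)$ cores. The zones avoid $A$. The compasses of the cores in $G-A$ are pairwise disjoint, each meets $W$ only in its core, and none has a cross.
\end{lem}

\begin{proof}
Call two vertices of $W$ \emph{distant} if at least $3h$ columns lie between them. Consider $h$ disjoint paths, called strands, that run through a subwall from left to right. Between distant vertices they can be moved from any $h$ rows to any other $h$ rows, preserving their order. This gives two facts.
\begin{description}
\item[(W1)] No subwall $W'$ has $h^2$ disjoint $W'$-paths whose ends are pairwise distant and have $h$ rows of $W'$ above and below them.
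\item[(W2)] There are no $h^2$ zones with pairwise disjoint crosses, each meeting $W$ only in its zone.
\end{description}
For (W1), we could attach any prescribed strand to each end, and so join every pair of strands. For (W2), each cross could exchange any two consecutive strands, with the other strands passing above and below the zone. We could then reverse the order of the strands, joining each pair along a column while they are consecutive. Both cases give a $K_h$ minor.

Gallai~\cite{Gal} proved that if there are no $k$ disjoint paths with distinct ends in a given set, then at most $2k-2$ vertices meet all such paths. Apply this to the set of zones, after contracting each zone to a vertex and deleting the rest of $W$. By (W1), we can delete $O(h^2)$ vertices and discard $O(h^2)$ zones so that no $W$-path joins two remaining zones.

Next consider disjoint $W$-paths with ends $x_i,y_i$, where the $x_i$ lie in distinct remaining cores and the $y_i$ lie outside all remaining zones. We claim that there are $O(h^4)$ of them. A \emph{region} is the part of $W$ above the middle $6h$ rows, the part below them, or the subwall spanned by $10h$ consecutive columns.

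Suppose that a region contains $t$ of the $y_i$. Then at least $t/2-1$ of the corresponding $x_i$ lie in one subwall $W'$ disjoint from the region, with $h$ rows of $W'$ above and below them. Mark their partners $y_i$ in a rooted spanning tree of the region. This tree has maximum degree three, so a lowest subtree with two marks has at most four. Removing such subtrees repeatedly gives $t/8-O(1)$ disjoint paths between marks. These extend to disjoint $W'$-paths, so $t=O(h^2)$ by (W1).

Hence all but $O(h^2)$ of the $y_i$ lie in the middle $6h$ rows. Each of these is distant from every $x_j$, and from all but $O(h^2)$ of the $y_j$. A greedy selection and (W1) now prove the claim.

Contract each remaining core to a vertex, delete the rest of its zone, and apply Menger's theorem. By the claim, we can delete $O(h^4)$ further vertices and discard $O(h^4)$ cores so that every $W$-path starting in a remaining core ends in the zone of that core. Let $A$ be the set of vertices deleted in the two steps, and discard the cores whose zones meet $A$.

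For each remaining core, let $J$ be the union of its zone and all $W$-paths in $G-A$ that start in the core. No such path joins two cores, so the graphs $J$ are pairwise disjoint. By (W2), fewer than $h^2$ of them have a cross on the corners of the zone. Discard those cores, and apply Lemma~\ref{l:sub} to each of the others in its graph $J$.

If the compass of a core in $G-A$ met $W$ outside the core, then some $W$-path would join the inside of the core to the outside. This path would lie in $J$, contrary to Lemma~\ref{l:sub}. A cross in the compass thus consists of edges of the core and $W$-paths with ends in it. It would also lie in $J$, which is again impossible. Finally, a common vertex of two compasses would give a $W$-path between two cores.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:grid}]
Walls have maximum degree three, so $G$ contains a wall $W$ with $10h$ rows and $\lfloor gm/2\rfloor$ columns. It has room for $\Omega(gm/\lambda)$ cores. Apply Lemma~\ref{l:flat}. By the choice of $\theta$ we have $|A|\le\theta-4$.

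The compass of each remaining core, together with $A$ and the perimeter, is a tile. Conditions (T1) and (T2) are immediate. For (T3), cut the inner part of a middle row into $z_0,\dots,z_d$, and use the inner parts of the core above and below it for $z^+$ and $z^-$. Use the left, bottom, right and top sides for $c_1,\dots,c_4$. As $D^\circ$ is connected, this model extends to a partition.

The vertices of $A$ split the remaining cores into $O(h^4)$ runs, where the part of $W$ between consecutive cores of a run avoids $A$. Let $D_1,\dots,D_t$ be the tiles of a run. We claim that $D_1^{(1)}\times\dots\times D_t^{(1)}$ is a minor of $G$.

Between each two consecutive cores choose three columns, and route as follows.
\begin{itemize}
\item From the top right corner of the left core, go right to the first column, and then up to the row above the cores.
\item From the bottom right corner of the left core, go right to the second column, up to the top row of the cores, and right to the top left corner of the next core.
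\item From the bottom left corner of the next core, go left to the third column, and then down to the row below the cores.
\end{itemize}
Treat the top right corner of the last core and the bottom left corner of the first core in the same way. Contracting these paths and the relevant parts of the two rows proves the claim. By reflection, the same holds for the patches $D_j^{(2)}$.

By Lemma~\ref{l:folio}, all but at most $2K$ tiles of each run are tame. So all but $O(h^4K)$ cores give tame tiles, and a suitable exponential $g$ leaves at least $m$ of them. Their sets $D^\circ$ are pairwise anticomplete by (T1), and they are sites by Lemma~\ref{l:collapse}.
\end{proof}

\section{Large denominators}\label{s:lower}

We now prove Theorem~\ref{t:lower}. Let $k=\lfloor h/3\rfloor$ be large, and put
$$m=\binom k2-\left\lfloor\frac k3\right\rfloor,\qquad\rho=\frac{m-1}{k-2},\qquad\text{so that}\quad\frac k2<\rho\le\frac{k+1}2.$$
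Let $J_1,\dots,J_t$ be all the graphs with $k$ vertices and $m$ edges, up to isomorphism. They are $3$-connected and contain triangles. Every tree with $\lfloor k/3\rfloor$ edges, together with isolated vertices, is the complement of one of them. Hence $t\ge2^{\Omega(k)}$.

A \emph{triple} is formed from three copies of one $J_i$ by gluing each of the first and third to the second along an edge. The two edges may coincide. Let $\F$ be the class that excludes as minors all triples, all $3$-connected graphs on $k+1$ vertices, and all graphs with $k$ vertices and $m+1$ edges. These graphs are $2$-connected and have at most $h$ vertices. Every $3$-connected graph on at least five vertices has an edge whose contraction keeps it $3$-connected. So the $3$-connected graphs in $\F$ have at most $k$ vertices.

Define the \emph{deficiency} of a graph $G$ by $\df(G)=\rho(|G|-2)+1-|E(G)|$.

\begin{lem}\label{l:below}
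$d(\F)<\rho$.
\end{lem}

\begin{proof}
Let $G\in\F$ be $2$-connected. Split it repeatedly along cutsets of size two, adding a \emph{virtual} edge on the cutset if there is no edge there. The final \emph{pieces} are minors of $G$, and each is a triangle or is $3$-connected. The deficiency of $G$ is the number of virtual edges plus the sum of the deficiencies of the pieces. A piece isomorphic to some $J_i$ has deficiency $0$. Every other piece has deficiency at least $\rho-k/2>0$.

Suppose $d(\F)\ge\rho$. By Theorem~\ref{t:bounds}(ii), $\F$ contains arbitrarily large graphs whose deficiency is bounded above. By adding bridges we may take them to be connected. Gluing two graphs at a vertex adds $\rho-1>0$ to the sum of their deficiencies, so the number of blocks is bounded. Hence $\F$ contains arbitrarily large $2$-connected graphs with boundedly many virtual edges and boundedly many pieces other than the $J_i$.

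Suppose that some edge $e$ lies in sufficiently many pieces. Then four of them are copies of one $J_i$ with no virtual edge except possibly $e$. Contracting one of them onto $e$ gives a triple as a minor.

Otherwise the incidence tree of pieces and gluing edges has bounded degree. It then has a long path on which every piece is some $J_i$ and has no virtual edge. Three of these pieces are isomorphic. Contracting two disjoint paths across the pieces between consecutive ones again gives a triple. Both cases contradict the definition of $\F$.
\end{proof}

\begin{lem}\label{l:above}
$d(\F)\ge\rho-2^{2-t}$.
\end{lem}

\begin{proof}
Take a complete binary tree with $t$ levels. At each node on level $i$, place a copy of $J_i$ with a chosen triangle, and call one edge of this triangle the \emph{parent edge}. Identify the other two edges with the parent edges of the two children, if there are any. The resulting graph $G$ has $(2^t-1)(k-2)+2$ vertices and deficiency $0$. Its density is therefore at least $\rho-k/|G|\ge\rho-2^{2-t}$. As $\F$ is closed under disjoint unions, it suffices to show that $G\in\F$.

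Since the copies are glued along edges, any model of a $3$-connected graph in $G$ restricts to a model in one copy. So only triples need to be ruled out. Suppose that $G$ has a model of a triple of $J_i$. Each of the three parts of the triple restricts to a copy, which has exactly one vertex in each branch set of that part. These copies $X_1,X_2,X_3$ are therefore distinct and isomorphic to $J_i$, so they all lie on level $i$.

Two branch sets meet both $X_1$ and $X_2$. Each of them contains one end of every gluing edge between $X_1$ and $X_2$, including the parent edge of $X_2$. The same holds for $X_2$ and $X_3$, so the same two branch sets $B,B'$ are involved.

Consider the node at which the tree paths between the three copies meet. It is none of the three, since they lie on one level. Each edge of its chosen triangle lies between $X_2$ and one of $X_1,X_3$. So each of these edges has one end in $B$ and one in $B'$, which is impossible in a triangle.
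\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $b$ be the denominator of $d(\F)$. The denominator of $\rho$ is less than $k$, so Lemmas~\ref{l:below} and~\ref{l:above} give $1/(bk)\le\rho-d(\F)\le2^{2-t}$. Hence $b\ge2^{t-2}/k\ge2^{2^{\Omega(h)}}$.
\end{proof}

\section{Concluding remarks and open problems}\label{s:remarks}

\subsubsection*{Sharpness}
Every eventual period of $ex_\F(n)-d(\F)n$ is a multiple of the denominator of $d(\F)$. So is the number $v(H)$ for the repeated patch constructed in Section~\ref{s:derive}. Both can therefore be doubly exponential in $h$. We have not determined the best constant $c$ in Theorem~\ref{t:bounds}, and we do not know whether the bounds on the pathwidth and on the period $N!$ have the right order.

\subsubsection*{Few excluded minors}
The class in Section~\ref{s:lower} is defined by exponentially many graphs.

\begin{qn}
Suppose that $\F$ has a single excluded minor, on $h$ vertices. Is the denominator of $d(\F)$ at most $2^{h^{O(1)}}$?
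\end{qn}

\subsubsection*{Matroids}
Geelen, Gerards and Whittle~\cite{GGW} conjectured rationality and periodicity for all linearly dense minor-closed classes of matroids. We do not settle this conjecture. Our proof rests on the two paths theorem and on flat walls, and we know of no substitutes for them in that generality.

\begin{thebibliography}{99}
\bibitem{Chu} J. Chuzhoy, Improved bounds for the Flat Wall Theorem, SODA 2015; arXiv:1410.0276.
\bibitem{DN} Z. Dvo\v{r}\'ak and S. Norin, Islands in minor-closed classes. I. Bounded treewidth and separators, arXiv:1710.02727.
\bibitem{Epp} D. Eppstein, Densities of minor-closed graph families, Electron. J. Combin. 17 (2010), R136.
\bibitem{FLST} F. V. Fomin, D. Lokshtanov, S. Saurabh and D. M. Thilikos, Bidimensionality and kernels, SIAM J. Comput. 49 (2020).
\bibitem{FW} J. Fox and F. Wei, On the number of cliques in graphs with a forbidden minor, arXiv:1603.07056.
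\bibitem{Gal} T. Gallai, Maximum-Minimum S\"atze und verallgemeinerte Faktoren von Graphen, Acta Math. Acad. Sci. Hungar. 12 (1961).
\bibitem{GGW} J. Geelen, B. Gerards and G. Whittle, The highly connected matroids in minor-closed classes, arXiv:1312.5012.
\bibitem{GJ} J. Geelen and B. Joeris, A generalization of the Grid Theorem, arXiv:1609.09098.
\bibitem{Kap} R. Kapadia, The extremal functions of classes of matroids of bounded branch-width, Combinatorica 38 (2018).
\bibitem{KN} R. Kapadia and S. Norin, Densities of minor-closed graph classes are rational, arXiv:2009.13482.
\bibitem{KK} K. Kawarabayashi and Y. Kobayashi, Linear min-max relation between the treewidth of an $H$-minor-free graph and its largest grid minor, J. Combin. Theory Ser. B 141 (2020).
\bibitem{KTW} K. Kawarabayashi, R. Thomas and P. Wollan, A new proof of the flat wall theorem, J. Combin. Theory Ser. B 129 (2018).
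\bibitem{KMT} A. Kominatos, R. Mahmoud and D. M. Thilikos, Obstructions for minor-closed classes of limiting densities below $3/2$, WG 2026; arXiv:2606.24326.
\bibitem{Mader} W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, Math. Ann. 174 (1967).
\bibitem{MP} C. McDiarmid and M. Przykucki, On the critical densities of minor-closed classes, European J. Combin. 75 (2019).
\bibitem{GM9} N. Robertson and P. D. Seymour, Graph minors. IX. Disjoint crossed paths, J. Combin. Theory Ser. B 49 (1990).
\bibitem{GM13} N. Robertson and P. D. Seymour, Graph minors. XIII. The disjoint paths problem, J. Combin. Theory Ser. B 63 (1995).
\bibitem{GM20} N. Robertson and P. D. Seymour, Graph minors. XX. Wagner's conjecture, J. Combin. Theory Ser. B 92 (2004).
\bibitem{Sey} P. D. Seymour, Disjoint paths in graphs, Discrete Math. 29 (1980).
\bibitem{Thomason} A. Thomason, The extremal function for complete minors, J. Combin. Theory Ser. B 81 (2001).
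\bibitem{Tho} C. Thomassen, 2-linked graphs, European J. Combin. 1 (1980).
\bibitem{Wood} D. R. Wood, Cliques in graphs excluding a complete graph minor, arXiv:1511.04655.
\end{thebibliography}
\end{document}
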